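\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Splitting the quantum Frobenius morphism]
{A short proof of the splitting of the quantum Frobenius morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gros and Kaneda that Lusztig's quantum
Frobenius morphism has a multiplicative, non-unital section. No splitting of the
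nilpotent or Borel parts is presupposed. The idempotent which serves as unit is
integral because of a product formula, and each classical Serre relation between
$l$-th divided powers is the average of $l$ elementary consequences of the
corresponding quantum Serre relation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}\label{setting}
Fix a Cartan matrix $A=(a_{ij})_{1\leq i,j\leq\ell}$ of finite type and an
integer $l>1$ prime to its nonzero entries. Let $q$ be a primitive $l$-th root
of unity. We regard $\cB=\bbZ[\frac12,q]$ as an algebra over
$\cA=\bbZ[v,v^{-1}]$ by $v\mapsto q$. Two integral forms are attached to $A$:
Lusztig's $\cA$-form $U$ of the quantum enveloping algebra, and Kostant's
$\bbZ$-form $\bU$ of the classical one. Their extensions of scalars to $\cB$ are
related by the quantum Frobenius morphism $\Fr:U_\cB\to\bU_\cB$ of
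\cite[8.10]{L90}. Gros and Kaneda \cite[Thm.~1.5]{GK15} proved that $\Fr$ has a
multiplicative section, which sends $1$ to an idempotent $\kappa$. Thus
$\kappa M$ is a $\bU_\cB$-module for every $U_\cB$-module $M$. The purpose of
this note is to give a simpler proof of their theorem.

\subsection{}\label{history}
The original proof is the last of several stages. Lusztig split $\Fr$ on the
positive and negative parts (\cite[8.6]{L90}, \cite[35.1.8]{L93}), and
Littelmann \cite{Li} used these maps to contract Weyl modules. Kumar and
Littelmann \cite[Thm.~1.2]{KL} extended them to the Borel parts, modulo the
elements $K_i^l-1$. Starting from there, Gros and Kaneda check the commutation
rule between divided powers of all orders, by means of a family of auxiliary
idempotents. They then glue the two Borel parts by the induction on monomials of
\cite{GK11}. For the modified quantum algebra, McGerty \cite[Prop.~3.4]{Mc} had
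given a brief argument. It also takes Lusztig's splitting as an input, together
with a presentation of the modified algebra and the quantum Lucas theorem. There
the weight idempotents are part of the definition, so the question of their
integrality does not arise.

\subsection{}\label{notation}
We now fix the notation needed for the statement. Let $d_i\in\{1,2,3\}$ be the
smallest positive integers such that $(d_ia_{ij})$ is symmetric, and put
$v_i=v^{d_i}$, $q_i=q^{d_i}$. We use the hypothesis on $l$ only in the following
form: \emph{$l$ is odd and each $q_i^2$ has order $l$}. Put
\[
[n]_i=\frac{v_i^n-v_i^{-n}}{v_i-v_i^{-1}},\qquad
[n]_i^!=[1]_i\cdots[n]_i,\qquad
\qb{m}{r}_i=\frac{[m]_i^!}{[r]_i^!\,[m-r]_i^!}.
\]
The quantum enveloping algebra $U_{\bbQ(v)}$ has generators $E_i$, $F_i$ and
pairwise commuting invertible generators $K_i$. Writing
$E_i^{(n)}=E_i^n/[n]_i^!$ and $F_i^{(n)}=F_i^n/[n]_i^!$, its relations are
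\[
K_iE_j=v_i^{a_{ij}}E_jK_i,\qquad K_iF_j=v_i^{-a_{ij}}F_jK_i,\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{v_i-v_i^{-1}},
\]
together with the quantum Serre relations
\begin{equation}\label{qserre}
\sum_{r=0}^{1-a_{ij}}(-1)^rE_i^{(1-a_{ij}-r)}E_jE_i^{(r)}=0\qquad(i\neq j)
\end{equation}
and the same relations with $F$ in place of $E$. The $E_i^{(n)}$, $F_i^{(n)}$
and $K_i^{\pm1}$ generate $U$ over $\cA$. We put $U_\cB=U\otimes_\cA\cB$ and
$U_q=U\otimes_\cA\bbQ(q)$, and use the same symbol for an element of $U$ and for
its images.

Let $X_i,Y_i,H_i$ be the Chevalley generators of the classical enveloping
algebra $\bU_{\bbQ(q)}$. The elements $X_i^{(n)}=X_i^n/n!$ and
$Y_i^{(n)}=Y_i^n/n!$ generate its $\cB$-subalgebra $\bU_\cB$. The homomorphism
$\Fr$ satisfies
\begin{equation}\label{defFr}
\Fr(E_i^{(nl)})=X_i^{(n)},\qquad \Fr(F_i^{(nl)})=Y_i^{(n)},\qquad \Fr(K_i)=1,
\end{equation}
and kills $E_i^{(n)}$ and $F_i^{(n)}$ when $l\nmid n$. Finally, define in $U_q$
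\begin{equation}\label{defkappa}
\kappa_i=\frac1{2l}\sum_{k=0}^{2l-1}K_i^k,\qquad
\kappa=\kappa_1\cdots\kappa_\ell .
\end{equation}

\begin{teo}[Gros--Kaneda]\label{main}
The element $\kappa$ is an idempotent of $U_\cB$.
\begin{itemize}
\item[{\rm (i)}] There is exactly one multiplicative $\cB$-linear map
$\phi:\bU_\cB\to U_\cB$ with
\[
\phi(X_i^{(n)})=E_i^{(nl)}\kappa,\qquad \phi(Y_i^{(n)})=F_i^{(nl)}\kappa
\qquad(1\leq i\leq\ell,\ n\geq0).
\]
\item[{\rm (ii)}] This map is a unital $\cB$-algebra homomorphism into the
direct summand $\kappa U_\cB\kappa$ of $U_\cB$, and
$\Fr\circ\phi=\id_{\bU_\cB}$.
\end{itemize}
\end{teo}

We construct $\phi$ over $\bbQ(q)$, where only the Chevalley--Serre relations
have to be checked, and read off its integrality on the generators. No gluing is
then needed. Checking these relations on $l$-th divided powers is a known idea.
Lusztig does it for the positive part \cite[35.2]{L93}. Deguchi, Fabricius and
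McCoy \cite{DFM} and Korff and McCoy \cite[\S2]{KM} do it for operators on
spaces of weights divisible by $l$. The last reference is the closest to our
plan. These works rely on Lusztig's higher order Serre relations
\cite[7.1]{L93}, and then evaluate alternating sums of Gaussian binomial
coefficients at $q$.

Our contribution consists of three short computations, which carry out the plan
inside the algebra and without those tools. In \S\ref{sec-idem} we write
$\kappa_i$ as $(1+K_i)/2$ times a single quantum binomial coefficient. The model
for this formula is the modular idempotent $\binom{H-1}{p-1}$ of \cite{GK11}. In
\S\ref{sec-rel} we obtain the action of the Cartan generators from Pascal's
rule. In \S\ref{sec-gen} we obtain the Serre relations by averaging over the
$l$-th roots of unity, and conclude.

\subsection{}\label{facts}
Apart from the $q$-binomial theorem, recalled in \eqref{gauss}, we use only the
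following three standard facts. The morphism $\Fr$ plays no part in the
construction of $\phi$.

(a) The $\cA$-module $U$ is free \cite[6.7]{L90}. Hence $U_\cB$ is a subring of
$U_q$, as the statement of the theorem presupposes.

(b) For $c\in\bbZ$ and $t\in\bbN$, the element
\begin{equation}\label{defbin}
\qb{K_i;c}{t}=\prod_{s=1}^t
\frac{K_iv_i^{c+1-s}-K_i^{-1}v_i^{-(c+1-s)}}{v_i^s-v_i^{-s}}
\end{equation}
belongs to $U$, and for $n\in\bbN$ one has \cite[6.4, 6.5]{L90}
\begin{equation}\label{EF}
E_i^{(n)}F_i^{(n)}=\sum_{t=0}^nF_i^{(n-t)}\qb{K_i;2t-2n}{t}E_i^{(n-t)}.
\end{equation}

(c) By Serre's theorem \cite[18.3]{Hum}, the algebra $\bU_{\bbQ(q)}$ is
presented by the generators $X_i,Y_i,H_i$ and the relations
\begin{gather}
[H_i,H_j]=0,\qquad [X_i,Y_j]=\delta_{ij}H_i,\label{S1}\\
[H_i,X_j]=a_{ij}X_j,\qquad [H_i,Y_j]=-a_{ij}Y_j,\label{S2}\\
\sum_{s=0}^{1-a_{ij}}(-1)^sZ_i^{(1-a_{ij}-s)}Z_jZ_i^{(s)}=0
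\qquad(i\neq j,\ Z=X\text{ or }Y).\label{S3}
\end{gather}

\section{The $\mathfrak{sl}_2$ case: integrality of the idempotent}
\label{sec-idem}

\subsection{}\label{conv}
In this section and the next we fix $i$, and write $E,F,K,w,\xi$ for
$E_i,F_i,K_i,v_i,q_i$. When $t<l$, the denominators in \eqref{defbin} do not
vanish at $v=q$. For such $t$, formula \eqref{defbin} therefore remains valid in
$U_q$, with $\xi$ in place of $w$.

\begin{lem}\label{idem}
In $U_q$ one has $K^{2l}=1$ and
\begin{equation}\label{product}
\kappa_i=\frac{1+K}{2}\qb{K;-1}{l-1}.
\end{equation}
Consequently $\kappa_i\in U_\cB$, $K\kappa_i=\kappa_i$ and
$\kappa_i^2=\kappa_i$.
\end{lem}

\begin{proof}
Since $\xi^2$ has order $l$, we have
$\prod_{s=1}^{l-1}(z-\xi^{2s})=1+z+\dots+z^{l-1}$. We use this with $z=K^2$ and
with $z=1$. As $l-1$ is even, it gives
\begin{equation}\label{geom}
\qb{K;-1}{l-1}
=K^{1-l}\prod_{s=1}^{l-1}\frac{K^2-\xi^{2s}}{\xi^{2s}-1}
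=\frac1l\bigl(K^{1-l}+K^{3-l}+\dots+K^{l-1}\bigr).
\end{equation}
By \eqref{defbin}, $(K-K^{-1})\qb{K;-1}{l-1}=(w^l-w^{-l})\qb{K;0}{l}$ in $U$. In
$U_q$ this reads $\frac1l(K^l-K^{-l})=0$, so $K^{2l}=1$. Multiplying
\eqref{geom} by $(1+K)/2$ now gives $\frac1{2l}\sum_{k=1-l}^{l}K^k=\kappa_i$.
This proves \eqref{product}, and hence $\kappa_i\in U_\cB$. The last two
assertions follow from $K^{2l}=1$ and \eqref{defkappa}.
\end{proof}

\section{The $\mathfrak{sl}_2$ case: the $l$-th divided powers}\label{sec-rel}

\begin{prop}\label{rankone}
The following identities hold in $U_q$.
\begin{itemize}
\item[{\rm (i)}] For $n\geq1$, $\qb{nl}{l}_i=n$. Hence
$(E^{(l)})^n=n!\,E^{(nl)}$ and $(F^{(l)})^n=n!\,F^{(nl)}$.
\item[{\rm (ii)}] $[E^{(l)},F^{(l)}]\,\kappa_i=\qb{K;0}{l}\kappa_i$.
\item[{\rm (iii)}] For $n\in\bbZ$,
$\qb{K;nl}{l}\kappa_i=\qb{K;0}{l}\kappa_i+n\kappa_i$.
\end{itemize}
\end{prop}

\begin{proof}
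(i) In the product $\qb{nl}{l}_i=\prod_{s=1}^l[(n-1)l+s]_i/[s]_i$, the factors
with $s<l$ take the value $1$ at $v=q$. The last factor is
$\sum_{k=0}^{n-1}w^{l(n-1-2k)}$, which takes the value $n$. Thus
$E^{((n-1)l)}E^{(l)}=nE^{(nl)}$, and likewise for $F$.

(ii) We take $n=l$ in \eqref{EF} and move the middle factor to the right, using
$KE=w^2EK$. This gives
\[
E^{(l)}F^{(l)}=\sum_{t=0}^lF^{(l-t)}E^{(l-t)}\qb{K;0}{t}.
\]
For $0<t<l$, the element $\qb{K;0}{t}$ is a multiple of $K-K^{-1}$ in $U_q$ by
\ref{conv}, so it kills $\kappa_i$. Only the terms $t=0$ and $t=l$ remain.

(iii) For $c\in\bbZ$ we have Pascal's rule in $U$:
\[
\qb{K;c+1}{l}-w^l\qb{K;c}{l}=w^{l-c-1}K^{-1}\qb{K;c}{l-1}.
\]
Indeed, once $\qb{K;c}{l-1}/(w^l-w^{-l})$ is factored out, it reduces to
\[
(Kw^{c+1}-K^{-1}w^{-c-1})-w^l(Kw^{c+1-l}-K^{-1}w^{l-c-1})
=w^{l-c-1}K^{-1}(w^l-w^{-l}).
\]
We pass to $U_q$ and multiply by $\kappa_i$. Since $K\kappa_i=\kappa_i$, we get
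\[
\left(\qb{K;c+1}{l}-\qb{K;c}{l}\right)\kappa_i
=\xi^{-c-1}\prod_{s=1}^{l-1}
\frac{\xi^{c+1-s}-\xi^{-(c+1-s)}}{\xi^s-\xi^{-s}}\;\kappa_i .
\]
If $l\nmid c+1$, one factor of the product vanishes. If $l\mid c+1$, each factor
is $-1$, and the right side is $\kappa_i$. Summing over $l$ consecutive values
of $c$, we find $\qb{K;c+l}{l}\kappa_i=\qb{K;c}{l}\kappa_i+\kappa_i$ for all
$c\in\bbZ$, whence (iii).
\end{proof}

\section{The general case}\label{sec-gen}

\subsection{}
The only further ingredient in higher rank is the Serre relation. It holds
without the idempotent.

\begin{prop}\label{serre}
Let $i\neq j$ and $a=-a_{ij}$. In $U_q$ one has
\[
\sum_{s=0}^{a+1}(-1)^sE_i^{((a+1-s)l)}E_j^{(l)}E_i^{(sl)}=0,
\]
and the same relation with $F$ in place of $E$.
\end{prop}

\begin{proof}
Let $L$ and $R$ be the operators of left and right multiplication by $E_i$ on
$U_{\bbQ(v)}$. They commute. For $c\in\bbZ$ and $m\in\bbN$ put
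\[
P_{c,m}=\prod_{k=0}^{m-1}(L-v_i^{c+2k}R).
\]
The $q$-binomial theorem \cite[1.3.1]{L93} states that
\begin{equation}\label{gauss}
\prod_{k=0}^{m-1}(1+v_i^{2k}z)=\sum_{r=0}^mv_i^{r(m-1)}\qb{m}{r}_iz^r .
\end{equation}
Hence, for every $x\in U_{\bbQ(v)}$,
\begin{equation}\label{expand}
P_{c,m}(x)=[m]_i^!\sum_{r=0}^m(-1)^rv_i^{r(c+m-1)}E_i^{(m-r)}\,x\,E_i^{(r)} .
\end{equation}
In particular, \eqref{qserre} says that $P_{-a,a+1}(E_j)=0$.

We first deduce that
\begin{equation}\label{higher}
P_{-la,\,la+1}(E_j^{(l)})=0 .
\end{equation}
This is the simplest kind of higher order Serre relation, and it follows from
the usual Leibniz rule for the adjoint action. Put $\sigma(x)=K_ixK_i^{-1}$ and
$D(x)=E_ix-\sigma(x)E_i$, so that
\[
D(xy)=D(x)y+\sigma(x)D(y).
\]
If $\sigma(x)=v_i^cx$, then $D(x)=(L-v_i^cR)(x)$ and
$\sigma(D(x))=v_i^{c+2}D(x)$; therefore $D^m(x)=P_{c,m}(x)$ for all $m$. Thus
$D^{a+1}(E_j)=0$, and $\sigma$ multiplies each $D^n(E_j)$ by a scalar. By the
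Leibniz rule, $D^{la+1}(E_j^l)$ is a linear combination of products
$D^{n_1}(E_j)\cdots D^{n_l}(E_j)$ with $n_1+\dots+n_l=la+1$. In each product
some $n_k$ exceeds $a$, so $D^{la+1}(E_j^l)=0$. Since
$\sigma(E_j^l)=v_i^{-la}E_j^l$, this is \eqref{higher}.

Now let $m=l(a+1)$. For each $t=0,\dots,l-1$, the product $P_{-la-2t,\,m}$ is a
multiple of $P_{-la,\,la+1}$: the latter consists of its factors of index
$k=t,\dots,t+la$, and $t+la\leq m-1$. So $P_{-la-2t,\,m}$ kills $E_j^{(l)}$. By
\eqref{expand}, we obtain $l$ relations
\begin{equation}\label{shifted}
\sum_{r=0}^m(-1)^rv_i^{r(l-1-2t)}E_i^{(m-r)}E_j^{(l)}E_i^{(r)}=0
\qquad(0\leq t\leq l-1).
\end{equation}
They hold in $U$, so we may specialize them at $v=q$ and take their average. As
$q_i^2$ has order $l$,
\[
\frac1l\sum_{t=0}^{l-1}q_i^{r(l-1-2t)}=
\begin{cases}1&\text{if $l\mid r$,}\\ 0&\text{otherwise.}\end{cases}
\]
Only the terms $r=sl$ survive, and $(-1)^{sl}=(-1)^s$. This is the required
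relation. For $F$, apply the $\cA$-algebra automorphism of $U$ which exchanges
$E_k$ and $F_k$ and inverts $K_k$ for every $k$.
\end{proof}

\subsection{}\label{conclusion}
We can now prove Theorem \ref{main}. The $\kappa_i$ commute, so Lemma \ref{idem}
shows that $\kappa$ is an idempotent of $U_\cB$ with $\kappa_i\kappa=\kappa$. In
$U_q$, every $K_i$ commutes with $E_j^{(nl)}$, $F_j^{(nl)}$ and
$\qb{K_j;c}{t}$; hence so does $\kappa$. The elements
\[
x_i=E_i^{(l)}\kappa,\qquad y_i=F_i^{(l)}\kappa,\qquad h_i=\qb{K_i;0}{l}\kappa
\]
therefore lie in the algebra $\kappa U_q\kappa$, whose unit is $\kappa$. By
\ref{rankone}(i), their divided powers in this algebra are
\begin{equation}\label{powers}
x_i^n/n!=E_i^{(nl)}\kappa,\qquad y_i^n/n!=F_i^{(nl)}\kappa\qquad(n\geq0).
\end{equation}

Let us check that $x_i,y_i,h_i$ satisfy the relations of \ref{facts}(c). The
$h_i$ commute with each other. For $i\neq j$ we have $[x_i,y_j]=0$ because
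$[E_i,F_j]=0$, and $[x_i,y_i]=h_i$ by \ref{rankone}(ii). This gives \eqref{S1}.
Next, \eqref{defbin} shows that in $U$
\[
\qb{K_i;0}{l}E_j^{(l)}=E_j^{(l)}\qb{K_i;la_{ij}}{l},\qquad
\qb{K_i;0}{l}F_j^{(l)}=F_j^{(l)}\qb{K_i;-la_{ij}}{l}.
\]
Multiplying by $\kappa$ in $U_q$ and applying \ref{rankone}(iii), we get
$h_ix_j=x_jh_i+a_{ij}x_j$ and $h_iy_j=y_jh_i-a_{ij}y_j$. This is \eqref{S2}.
Finally, by \eqref{powers}, the relations \eqref{S3} are those of Proposition
\ref{serre} multiplied by $\kappa$.

There is thus a unital homomorphism of $\bbQ(q)$-algebras
\[
\phi:\bU_{\bbQ(q)}\to\kappa U_q\kappa,\qquad
X_i\mapsto x_i,\quad Y_i\mapsto y_i,\quad H_i\mapsto h_i .
\]
By \eqref{powers}, it sends $X_i^{(n)}$ to $E_i^{(nl)}\kappa$ and $Y_i^{(n)}$ to
$F_i^{(nl)}\kappa$, and these images lie in $\kappa U_\cB\kappa$. Since the
$X_i^{(n)}$ and $Y_i^{(n)}$ generate $\bU_\cB$, the map $\phi$ restricts to a
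unital homomorphism $\bU_\cB\to\kappa U_\cB\kappa$, and the uniqueness in (i)
holds as well. The $\cB$-module $\kappa U_\cB\kappa$ is a direct summand of
$U_\cB$, being the image of the projector $u\mapsto\kappa u\kappa$.

It remains to compute $\Fr\circ\phi$. Applying $\Fr$ to the equality
$2l\kappa_i=\sum_{k=0}^{2l-1}K_i^k$ in $U_\cB$ gives $2l\,\Fr(\kappa_i)=2l$. As
$\bU_\cB$ is torsion-free, $\Fr(\kappa)=1$. By \eqref{defFr}, $\Fr\circ\phi$
then fixes every $X_i^{(n)}$ and $Y_i^{(n)}$, so it is the identity. \qed

\subsection{}
In \cite{GK15} the values of $\phi$ on the toral part are prescribed in the
course of the construction. Here they are a consequence of it.

\begin{cor}
For all $i$ and all $n\geq0$, one has
$\phi\bigl(\binom{H_i}{n}\bigr)=\qb{K_i;0}{nl}\kappa$.
\end{cor}

\begin{proof}
By \eqref{defbin}, we have in $U$
\[
\qb{K_i;0}{nl}\qb{K_i;-nl}{l}=\qb{(n+1)l}{l}_i\qb{K_i;0}{(n+1)l}.
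\]
Put $b_n=\qb{K_i;0}{nl}\kappa$. Parts (i) and (iii) of Proposition \ref{rankone}
turn this identity into $b_n(h_i-n\kappa)=(n+1)b_{n+1}$. The elements
$\phi\bigl(\binom{H_i}{n}\bigr)$ satisfy the same recursion, and both sequences
begin with $\kappa$.
\end{proof}

\end{document}
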